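\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Optimal relaxed two-colourings of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(1,c)$-relaxed colouring} of a graph is a partition of its vertices
into an independent set and a set inducing components of order at most $c$.
Berke and Szab\'o showed that some constant $c$ works for all graphs of maximum
degree at most three, and left open the least such constant. It was known to
lie between $6$ and $22$. We prove that it equals $6$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges. A graph is
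\emph{subcubic} if its maximum degree is at most three. A colouring of the
vertices with two colours is \emph{$(c_1,c_2)$-relaxed} if every component
induced by the $i$th colour has at most $c_i$ vertices, for $i=1,2$. Thus $G$
has a $(1,c)$-relaxed colouring exactly when it has an independent set $A$ such
that all components of $G-A$ have order at most $c$.

Relaxed colourings are part of the theory of clustered colouring, which is
surveyed by Wood~\cite{Wood2018}. Any maximum cut of a subcubic graph is a
$(2,2)$-relaxed colouring. Alon, Ding, Oporowski and Vertigan~\cite{ADOV2003}
proved that graphs of maximum degree four have $(57,57)$-relaxed colourings,
and that no constant suffices for maximum degree six. Haxell, Szab\'o and
Tardos~\cite{HST2003} lowered $57$ to $6$ and obtained a constant bound for
maximum degree five.

These results allow edges in both colour classes. Sufficient conditions for a
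$(1,c)$-relaxed colouring were given by Choi, Dross and Ochem~\cite{CDO2020}
and by Cranston and Yancey~\cite{CY2021}, but they require maximum average
degree less than three and so exclude cubic graphs. Berke and
Szab\'o~\cite{BS2007} proved that there is a constant $c$ for which every
subcubic graph has a $(1,c)$-relaxed colouring, and that there is no such
constant for $4$-regular graphs. As in~\cite{BS2009}, let $f(3)$ be the least
constant that works for subcubic graphs. Their work leaves the following
question open.

\begin{problem}[Berke and Szab\'o~\cite{BS2007,BS2009}]\label{prob:BS}
What is the value of $f(3)$?
\end{problem}

The first upper bound on $f(3)$ was in the hundreds~\cite{BS2007}. Berke and
Szab\'o later narrowed the range to $6\le f(3)\le22$ (see~\cite{BS2009}), and
$22$ is still the bound quoted in recent work of Bar\'at and
Bl\'azsik~\cite{BB2026}. The difficulty comes from triangles, since components
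of order six suffice for triangle-free subcubic graphs~\cite{BS2007}. The
constant also has an algorithmic meaning. It was shown in~\cite{BS2009} that
deciding whether a subcubic graph has a $(1,c)$-relaxed colouring is NP-hard
whenever $2\le c<f(3)$. So at $c=f(3)$ this problem jumps from being NP-hard to
being trivial.

Our main result answers Problem~\ref{prob:BS}.

\begin{theorem}\label{thm:main}
Every subcubic graph has a $(1,6)$-relaxed colouring, and infinitely many
connected cubic graphs have no $(1,5)$-relaxed colouring. In particular,
$f(3)=6$.
\end{theorem}

Hence the hardness jump occurs between $c=5$ and $c=6$. The new part of
Theorem~\ref{thm:main} is the upper bound, which we derive from the following
statement.

\begin{theorem}\label{thm:structure}
Let $G$ be a cubic graph whose triangles are pairwise vertex-disjoint. There is
a set $A\subseteq V(G)$ such that
\begin{enumerate}[label=(\alph*),nosep]
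\item $A$ contains at most one vertex of each triangle;
\item every edge of $G[A]$ has an end that lies in a triangle of $G$;
\item every component of $G-A$ has at most six vertices.
\end{enumerate}
\end{theorem}

Such a set can be turned into an independent one, as we show at the start of
Section~\ref{sec:exchange}. The strategy of taking an extremal cut and then
choosing a transversal of a family of pairs comes
from~\cite{BS2007,HST2003}. To treat triangles without any loss, we put all of
them on one side of the cut and break ties so as to control the vertices near
them (Lemma~\ref{lem:push}). The paths leaving the triangles are then shared
out among them using Hall's theorem.

\medskip
\noindent{\bf Notation.}
Given $S\subseteq V(G)$, let $e(S)$ count the edges inside $S$ and let $d_S(v)$
count the neighbours of $v$ in $S$. The number of edges between disjoint sets
$S$ and $S'$ is $e(S,S')$. A vertex is a \emph{corner} if it lies in a
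triangle, and is \emph{ordinary} otherwise. The set of corners is $C$. If $G$
is cubic and its triangles are disjoint, then $t^*$ denotes the neighbour of a
corner $t$ outside its triangle.

\section{Extremal cuts and local exchanges}\label{sec:exchange}

Until the end of the proof of Theorem~\ref{thm:structure}, $G$ is a cubic graph
whose triangles are pairwise vertex-disjoint. We begin by explaining why edges
of $G[A]$ at corners do no harm.

\begin{lemma}\label{lem:repair}
If some set satisfies (a)--(c) of Theorem~\ref{thm:structure}, then $G$ has a
$(1,6)$-relaxed colouring.
\end{lemma}

\begin{proof}[\bf Proof.]
Choose such a set $A$ with $e(A)$ minimum, and suppose that $e(A)>0$. By (a)
and (b), there is a corner $t$ with $t,t^*\in A$. Let $t_1,t_2\notin A$ be the
other corners of its triangle. If $t_1^*,t_2^*\in A$, put $A'=A\setminus\{t\}$.
Then the triangle is a component of $G-A'$, and the other components are
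unchanged. Otherwise, say $t_1^*\notin A$, put
$A'=(A\setminus\{t\})\cup\{t_1\}$. The only neighbour of $t$ in $G-A'$ is
$t_2$, so renaming $t$ as $t_1$ makes $G-A'$ a subgraph of $G-A$. In both cases
$A'$ satisfies (a)--(c) and $e(A')<e(A)$, a contradiction.
\end{proof}

Call a partition $(X,Y)$ of $V(G)$ \emph{admissible} if $C\subseteq Y$; the set
$X$ may be empty. For such a partition, a vertex $y$ is \emph{heavy} if
$y\in Y\setminus C$ and $d_Y(y)\ge1$. Put
\begin{gather*}
P=\{v\in X:d_X(v)\ge1\},\qquad P_c=\{v\in P:d_C(v)\ge1\},\\
P_h=\{v\in P:v\text{ has a heavy neighbour}\}.
\end{gather*}
An admissible partition is \emph{optimal} if it lexicographically minimises
\begin{equation}\label{eq:potential}
\bigl(-e(X,Y),\ \ |X|,\ \ e(Y\setminus C,C),\ \ |P_c\cap P_h|,\ \
-|P_c|-|P_h|\bigr)
\end{equation}
among admissible partitions. It is \emph{extremal} if it lexicographically
minimises the first three entries. Every optimal partition is extremal.

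\begin{lemma}\label{lem:exchange}
An extremal partition $(X,Y)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every ordinary vertex has at most one neighbour in its own part.
\item Every $y\in Y\setminus C$ satisfies $d_Y(y)+d_P(y)\le2$.
\item Every vertex of $P$ has at most one heavy neighbour.
\item There is no path $xvswy$ in which $x,y$ are nonadjacent heavy vertices,
$v,w$ are nonadjacent vertices of $P$, and $s\in Y\setminus C$.
\item If $v\in P$ has a neighbour $y\in Y\setminus C$ with $d_C(y)\ge1$, then
$v\in P_c$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Let $i(v)$ be the number of neighbours of $v$ in its own part. Let $S$ be a set
of ordinary vertices such that $S\cap X$ and $S\cap Y$ are independent. Moving
each vertex of $S$ to the opposite part keeps the partition admissible and
increases $e(X,Y)$ by $2e(S)+\sum_{v\in S}(2i(v)-3)$. Therefore
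\begin{equation}\label{eq:exchange}
2e(S)\le\sum_{v\in S}\bigl(3-2i(v)\bigr).
\end{equation}
Taking $|S|=1$ gives (i). In particular, heavy vertices and vertices of $P$
contribute $1$ each to the right-hand side. Below we use that the neighbourhood
of an ordinary vertex is independent.

Suppose that $y$ violates (ii), and let $S$ consist of $y$ and its neighbours
in $P$. If $d_Y(y)=1$ and $d_P(y)=2$, then \eqref{eq:exchange} reads $4\le3$.
If $d_Y(y)=0$ and $d_P(y)=3$, then both sides equal $6$, so moving $S$
preserves $e(X,Y)$ and decreases $|X|$. Both cases are impossible.

A vertex of $P$ together with two heavy neighbours again gives $4\le3$, which
proves (iii). For a path as in (iv), we have $d_Y(s)=0$ by (ii). Thus
\eqref{eq:exchange} applies to its five vertices and gives $8\le2e(S)\le7$.

Finally, let $v,y$ be as in (v). The vertex $y$ is heavy, so exchanging $v$ and
$y$ preserves $e(X,Y)$ and $|X|$. It changes $e(Y\setminus C,C)$ by
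$d_C(v)-d_C(y)$, and hence $d_C(v)\ge d_C(y)\ge1$.
\end{proof}

By (i), each vertex of $P$ has exactly one neighbour in $X$. This neighbour
also lies in $P$, and we call it the \emph{mate} of the vertex. The last two
entries of \eqref{eq:potential} serve only to prove the next lemma.

\begin{lemma}\label{lem:push}
In an optimal partition, there is no path $uxyvsw$ with $u\in P_c$, $v\in P$,
$w\in P\setminus P_c$ and $x,y,s\in Y\setminus C$.
\end{lemma}

\begin{proof}[\bf Proof.]
Suppose that such a path exists. The vertices $x,y$ are heavy. By
Lemma~\ref{lem:exchange}(ii), their only neighbours in $P$ are $u$ and $v$,
respectively, and $d_Y(s)=0$. Let $m$ be the mate of $v$, and let $a$ be the
third neighbour of $y$. Then
\[
N(v)=\{y,s,m\},\qquad N(y)=\{x,v,a\},\qquad a\in X\setminus P.
\]
Since $v$ is in no triangle, $m\ne w$. It is possible that $m=u$.

Exchange $v$ and $y$, and use primes for the resulting partition. The cut size
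and $|X|$ do not change, and neither $v$ nor $y$ is adjacent to a corner. Hence
$(X',Y')$ is extremal, and Lemma~\ref{lem:exchange} applies to it. We have
\[
P'=(P\setminus\{v,m\})\cup\{y,a\},
\]
and the set of heavy vertices loses $x,y$ and gains $v,s$. By
Lemma~\ref{lem:exchange}(ii), the only neighbours of $v$ and $s$ in $P'$ are
$y$ and $w$, respectively. Moreover, $w\notin P_h$. Indeed, a heavy neighbour
of $w$ in $(X,Y)$ would be different from $x,y,s$, so $w$ would have two heavy
neighbours in $(X',Y')$, contrary to Lemma~\ref{lem:exchange}(iii). Since $x$
is the only heavy neighbour of $u$ in $(X,Y)$, we obtain
\begin{equation}\label{eq:update}
P'_c\setminus\{a\}=P_c\setminus\{m\},\qquad
P'_h\setminus\{a\}=(P_h\setminus\{u,v,m\})\cup\{y,w\}.
\end{equation}
As $v,y,w\notin P_c$, this gives
\[
(P'_c\cap P'_h)\setminus\{a\}=(P_c\cap P_h)\setminus\{u,m\}.
\]
Now $u\in P_c\cap P_h$, and optimality requires
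$|P'_c\cap P'_h|\ge|P_c\cap P_h|$. It follows that equality holds, that
$a\in P'_c\cap P'_h$, and that either $m=u$ or $m\notin P_c\cap P_h$.

Consider the change in $|P_c|+|P_h|$ given by \eqref{eq:update}. Removing $u$
and $v$ from $P_h$ costs two. Removing $m$ costs at most one more, whether
$m=u$ or $m\notin P_c\cap P_h$. On the other hand, $y$ and $w$ add one each,
and $a$ adds two. Thus $|P'_c|+|P'_h|>|P_c|+|P_h|$, contradicting optimality.
\end{proof}

\section{Threads and transversals}\label{sec:threads}

Fix an optimal partition $(X,Y)$. Let $H$ be obtained from
$G[P\cup(Y\setminus C)]$ by deleting the edges between mates. By
Lemma~\ref{lem:exchange}(i) and (ii),
\[
d_H(z)+d_C(z)\le2\qquad\text{for all }z\in V(H),
\]
where $d_H(z)$ is the degree of $z$ in $H$. The components of $H$ are therefore
paths and cycles, and we call them \emph{threads}. A corner $t$ is
\emph{attached} to a thread $Q$ if $t^*\in V(Q)$. No corner is attached to a
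cycle. At most two corners are attached to a path, and they extend it at its
ends.

A thread is \emph{pendant} if exactly one corner is attached to it. A thread
with two attached corners is \emph{straight} if its ends lie in $P$, and
\emph{skew} otherwise. A straight thread containing $j$ vertices of $P$ is
\emph{trivial} if $j=1$, \emph{short} if $j\in\{2,3\}$, and \emph{long} if
$j\ge4$. A long thread is \emph{odd} or \emph{even} according to the parity of
$j$. Note that a trivial thread is a single vertex.

\begin{lemma}\label{lem:threads}
Let $Q$ be a thread, and let $v_1,\ldots,v_j$ be its vertices in $P$, in their
order along $Q$.
\begin{enumerate}[label=(\roman*)]
\item If $t$ is attached to $Q$ and $t^*\in Y$, then either $Q$ is pendant and
consists of $t^*$ alone, or $Q$ is skew and consists of $t^*$ and one vertex of
$P$.
\item If $Q$ is short, then it has at most $2j$ vertices.
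\item If $Q$ is long, then exactly one vertex of $Q$ lies between $v_1$ and
$v_2$, and exactly one lies between $v_{j-1}$ and $v_j$.
\item If a connected subgraph of $Q$ contains at most two vertices of $P$ and
no pair of mates, then it has at most six vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
In (i), $t$ is the only neighbour of $t^*$ in $Y$. If $t^*$ has a neighbour in
$H$, then that neighbour lies in $P$, and it is adjacent to a corner by
Lemma~\ref{lem:exchange}(v). This proves (i).

The set $P$ is independent in $H$, and the components of $H-P$ have at most two
vertices. Both vertices of a two-vertex component are heavy. By
Lemma~\ref{lem:exchange}(iii), no vertex of $P$ has such a component on both
sides. This gives (ii).

Suppose that $Q$ is long and begins with $v_1xyv_2$. Then it continues with
$v_2sv_3$ for some $s\in Y\setminus C$. Here $v_1\in P_c$, while
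$v_3\notin P_c$ because $j\ge4$ implies $d_H(v_3)=2$. This contradicts
Lemma~\ref{lem:push}, and (iii) follows by symmetry.

A subgraph as in (iv) has a spanning path. Suppose that this path has at least
seven vertices. Then it contains two vertices $v,w$ of $P$, and at least two of
the three segments into which they divide it have two vertices. These two
segments are not consecutive, so the path has the form $x'xvswyy'$. The only
neighbour of $x$ in $Y$ is $x'$, so $x$ and $y$ are nonadjacent. As $v,w$ are
not mates, this contradicts Lemma~\ref{lem:exchange}(iv).
\end{proof}

By (i), a skew thread has one vertex in $Y$ and one in $P$. We call the corners
adjacent to them its \emph{$Y$-corner} and its \emph{$P$-corner}, respectively.

The remaining tool is a form of a transversal lemma of Haxell, Szab\'o and
Tardos~\cite{HST2003} for graphs of maximum degree two. We give the argument
because we need its conclusion for isolated edges as well.

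\begin{lemma}\label{lem:transversal}
Let $F$ be a graph each of whose components is a single vertex, a single edge
or a cycle, and let $V(F)$ be partitioned into pairs. There is a set $K$
containing exactly one vertex of each pair, such that $K$ contains neither both
ends of a single-edge component nor three consecutive vertices of a cycle.
\end{lemma}

\begin{proof}[\bf Proof.]
Regard each component as a directed cycle, possibly of length one or two, and
write $v^+$ and $v^-$ for the successor and predecessor of $v$. We decide the
pairs one at a time, by rejecting one vertex of the pair and keeping the other.
The first choice is arbitrary. Suppose that $v$ has just been kept. If $v^+$ is
undecided, reject it next. Otherwise reject $v^-$ if it is undecided, and if it
is not, reject any undecided vertex. Let $K$ be the set of kept vertices.

If $v\ne v^+$ and both belong to $K$, then $v^+$ was kept before $v$. So $K$
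does not contain both ends of a single-edge component. If three distinct
vertices $v^-,v,v^+$ belong to $K$, then they were kept in the order
$v^+,v,v^-$. But then $v^-$ would have been rejected immediately after $v$ was
kept.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We now construct the set required in Theorem~\ref{thm:structure}, and then
reduce Theorem~\ref{thm:main} to it.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:structure}]
Keep the notation of Section~\ref{sec:threads}. The set $A$ will consist of
$X\setminus P$, one vertex from each pair of mates, and one corner of each
triangle. We first declare some corners \emph{free}. Roughly speaking, these
are the corners through which a component of $G-A$ may leave a triangle.

\medskip
\noindent\emph{Choosing the free corners.}
Call a triangle \emph{needy} if $t^*\in P$ for each of its corners $t$. For a
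corner $t$ of a needy triangle, let $\rho(t)$ be the thread containing $t^*$,
unless that thread is skew. In the skew case, let $\rho(t)$ be the triangle
containing the $Y$-corner of the thread. The map $\rho$ takes each value at
most three times, so it takes at least $k$ values on the corners of any $k$
needy triangles. By Hall's theorem, we can \emph{select} one corner of each
needy triangle so that $\rho$ is injective on the selected corners.

A \emph{link} is an edge joining corners of two different triangles. Starting
with no free corners, perform the following steps.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Make free every corner $t$ with
$t^*\in(X\setminus P)\cup(Y\setminus C)$, and both corners attached to each
even long thread. For each trivial or odd long thread, make exactly one of its
attached corners free. At most one of the two is selected, and if one is, use
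that one.

\item In each needy triangle that has no free corner, make the selected corner
free. Call these corners \emph{extra}. By Step~1, an extra corner is attached
to a pendant or short thread, or is the $P$-corner of a skew thread.

\item Let $\mathcal R$ be the set of triangles that still have no free corner.
Such a triangle is not needy, and $t^*\in P\cup C$ for each of its corners $t$.
Hence it meets a link. Choose an inclusion-minimal set $L$ of links meeting all
triangles of $\mathcal R$, and make both ends of each link in $L$ free. By
minimality, for each $e\in L$ we may fix a triangle $T_e\in\mathcal R$ that
meets $e$ and no other link of $L$.

\item For each skew thread whose $P$-corner is extra, consider its $Y$-corner
$t$. If the triangle of $t$ has another free corner, make $t$ non-free.
\end{enumerate}

As $\rho$ is injective on the selected corners, Step~4 considers at most one
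corner of each triangle. Thus every triangle has a free corner at the end. The
two ends of a link are both free or both non-free. The number of free corners
attached to a thread is
\begin{equation}\label{eq:free}
\begin{cases}
\text{exactly one}&\text{if the thread is trivial, or long and odd},\\
\text{two}&\text{if it is long and even},\\
\text{at most one}&\text{if it is short},\\
\text{at least one}&\text{if it is skew}.
\end{cases}
\end{equation}
If both corners of a skew thread are free, call their two triangles
\emph{coupled}. In that case the $P$-corner is extra, and by Steps~2 and~4 each
of the two triangles has exactly one free corner and has lost none in Step~4.

\medskip
\noindent\emph{Choosing $A$.}
Give each non-free corner $t$ a \emph{guard} $g(t)$ as follows. If
$t^*\in P\cup C$, put $g(t)=t^*$. Otherwise $t$ was made non-free in Step~4,
and we let $g(t)$ be the vertex of $P$ on its skew thread. Declare each pair
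$\{t,g(t)\}$ \emph{forbidden}.

Next, on each thread that is a path, list in order the vertices of $P$ that are
not guards, starting from an end with an attached corner if there is one.
Declare the first and second of them a forbidden pair, then the third and
fourth, and so on. By \eqref{eq:free}, no vertex is left over on a long thread.
Also by \eqref{eq:free}, no vertex guards two corners. Since the ends of a
non-free link guard each other, distinct forbidden pairs are disjoint.

Let $Z$ consist of $P$ and the non-free corners of those triangles that have
two non-free corners. Partition $Z$ into pairs of mates and pairs of corners
from the same triangle. Define a graph $F$ on $Z$ by taking the forbidden pairs
contained in $Z$ as edges. In addition, for each thread that is a cycle and
contains at least three vertices of $P$, join these vertices by a cycle in
their order along the thread. Let $K$ be given by
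Lemma~\ref{lem:transversal}.

Let $A$ consist of $X\setminus P$, the set $Z\setminus K$, and one corner of
each triangle disjoint from $Z$. In such a triangle we take the non-free corner
if there is one, and any corner otherwise. Then $A$ contains exactly one corner
of each triangle and exactly one vertex of each pair of mates. Its ordinary
vertices lie in $X$ and form an independent set. Thus (a) and (b) hold. Every
non-free corner outside $Z$ belongs to $A$, so by the choice of $K$,
\begin{equation}\label{eq:hit}
\text{every forbidden pair meets }A.
\end{equation}
Observe also that every edge of $G-A$ with an ordinary end is an edge of $H$ or
joins a thread to an attached corner.

\medskip
\noindent\emph{Components without corners.}
Let $D$ be a component of $G-A$ containing no corner. It is a connected
subgraph of a thread $Q$ and contains no pair of mates. By
Lemma~\ref{lem:threads}(ii) and (iv), it has at most six vertices unless $Q$ is
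not short and $D$ contains three successive vertices of $P$ along $Q$. Suppose
that this happens. The choice of $K$ shows that $Q$ is not a cycle. Hence $Q$
is long, or is a path with at most one attached corner. On such a thread, each
vertex of $P$ other than the first and last forms a forbidden pair with the
preceding or the following vertex of $P$. So $D$ contains a forbidden pair,
contrary to \eqref{eq:hit}.

\medskip
\noindent\emph{Components containing corners.}
For a corner $t\notin A$ of a triangle $T$, let $\lambda(t)$ be the order of
the component of $G-A-V(T)$ containing $t^*$, with $\lambda(t)=0$ if
$t^*\in A$. We claim that
\begin{equation}\label{eq:load}
\lambda(t)\le
\begin{cases}
0&\text{if $t$ is non-free and $t^*\in P\cup C$},\\
1&\text{if $t$ was made non-free in Step 4},\\
2&\text{if $t$ has been free since Step 1 and $T$ is not coupled},\\
4&\text{if $t$ is extra and $T$ is not coupled}.
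\end{cases}
\end{equation}
The first two bounds hold because $g(t)\in A$ by \eqref{eq:hit}. For the other
two, we may assume that $t^*\notin X\setminus P$, so that $t$ is attached to a
thread $Q$. If $Q$ has a second attached corner $t'$ and $t'$ is non-free, then
one of $t',g(t')$ belongs to $A$. The component counted by $\lambda(t)$ is then
contained in $Q$. By \eqref{eq:free} and Lemma~\ref{lem:threads}, this gives
$\lambda(t)\le2$ when $Q$ is trivial or skew, as $T$ is not coupled. It also
gives $\lambda(t)\le4$ when $Q$ is short with two vertices of $P$, in which
case $t$ is extra. If $Q$ is pendant and $t^*\in Y$, then $\lambda(t)=1$.

In the remaining cases $t^*\in P$, and $Q$ is long, pendant, or short with
three vertices of $P$. Number its vertices of $P$ starting from $v_1=t^*$.
Either $\{v_1,v_2\}$ is a forbidden pair, or $Q$ is pendant and $v_2$ does not
exist. So the component counted by $\lambda(t)$ contains at most $v_1$ and the
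component of $H-P$ that follows it. Hence $\lambda(t)\le3$, and
Lemma~\ref{lem:threads}(iii) improves this to $\lambda(t)\le2$ if $Q$ is long.
If $Q$ is not long, then $t$ is extra. This proves \eqref{eq:load}.

Now let $D$ be a component of $G-A$ meeting a triangle $T$, and let $t_1,t_2$
be the corners of $T$ outside $A$. Then
\begin{equation}\label{eq:size}
|V(D)|\le2+\lambda(t_1)+\lambda(t_2).
\end{equation}
We distinguish four cases.

\emph{Case 1: $T$ is coupled to a triangle $T'$ by a skew thread $Q$.}
The first bound in \eqref{eq:load} applies to every corner of $T$ or $T'$ that
is outside $A$ and not attached to $Q$. So $D$ lies within $T$, $Q$ and $T'$,
and has at most two vertices in each.

\emph{Case 2: $T$ is not coupled and has an extra corner.}
Then $T$ is needy and its other two corners are non-free. By \eqref{eq:load}
and \eqref{eq:size}, $|V(D)|\le2+4+0$.

\emph{Case 3: $T$ is not coupled, has no extra corner, and is not one of the
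triangles $T_e$.}
We show that $\lambda(t)\le2$ for $t\in\{t_1,t_2\}$. This follows from
\eqref{eq:load} unless $t$ is an end of some $e\in L$. In that case $t^*$ is
the only free corner of $T_e$. The first bound in \eqref{eq:load} applies to
the other corners of $T_e$ outside $A$, so
$\lambda(t)\le|V(T_e)\setminus A|=2$. Now \eqref{eq:size} gives $|V(D)|\le6$.

\emph{Case 4: $T=T_e$ for some $e\in L$.}
By the first bound in \eqref{eq:load}, either $D$ has just two vertices, or it
meets the triangle $T'$ at the other end of $e$. The triangle $T'$ has a free
corner on a link, so it is neither needy nor coupled. It differs from $T_e$,
and it differs from every other $T_{e'}$ because it meets $e$. Thus Case~3
applies to $D$ and $T'$.

In every case $D$ has at most six vertices, and (c) follows.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Let $G$ be subcubic. We prove the upper bound by induction on its order.
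Suppose first that $G$ has two triangles $xyp$ and $xyq$ with a common edge. By
induction, there is an independent set $A'$ of $G-\{x,y,p,q\}$ whose removal
from that graph leaves components of order at most six. If $pq\in E(G)$, then
the four vertices form a component of $G$ and we take $A=A'$. Otherwise obtain
$A$ from $A'$ by adding each of $p,q$ that has no neighbour in $A'$. The set
$A$ is independent. Each of $p,q$ has at most one neighbour outside
$\{x,y,p,q\}$, and $x,y$ have none, so no edge of $G-A$ leaves this set. Hence
$A$ gives a $(1,6)$-relaxed colouring.

Suppose next that no two triangles share an edge. Since $G$ is subcubic, its
triangles are then vertex-disjoint. Take two copies of $G$ and join each vertex
of degree less than three to its copy. This creates no new triangle, and after
at most three such operations we obtain a cubic graph that contains $G$ and has
pairwise disjoint triangles. By Theorem~\ref{thm:structure} and
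Lemma~\ref{lem:repair}, it has a $(1,6)$-relaxed colouring, which we restrict
to $G$.

For completeness, we also prove the lower bound. Let $G_0$ be any of the
infinitely many connected cubic graphs without a perfect matching, and let $n$
be its order. Obtain a cubic graph $G$ by replacing each vertex of $G_0$ with a
triangle, whose corners receive one of the three incident edges each. An
independent set $A$ of $G$ has at most $n$ vertices, so at least $3n/2-n=n/2$
edges of $G_0$ survive in $G-A$. They cannot form a matching of $G_0$, so two
of them have a common end. These two edges connect three distinct triangles,
each of which has at least two vertices outside $A$. Thus $G-A$ has a component
of order at least six.
\end{proof}

The proof yields a polynomial-time algorithm for finding a $(1,6)$-relaxed
colouring. Indeed, Section~\ref{sec:exchange} compares the optimal partition
only with partitions that differ from it in at most six vertices. It therefore
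suffices to minimise \eqref{eq:potential} locally under such changes, and this
vector takes $O(|V(G)|^5)$ values. The selected corners are found by bipartite
matching, and all other steps are greedy.

\end{document}
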